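# Character sheaves on a group compactification: a microlocal characterization in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\bar G$ be the De Concini–Procesi compactification of an adjoint group. In characteristic $0$, He and Lusztig showed that the singular supports of character sheaves on $\bar G$ lie in a certain variety $\Lambda$. We prove, in every characteristic, that $\Lambda$ is exactly the union of these singular supports. We also prove the converse: an equivariant simple perverse sheaf is a character sheaf if and only if it is tame with singular support in $\Lambda$, and if and only if its singular support stays nilpotent at infinity. Tameness is automatic in characteristic $0$ and cannot be omitted otherwise. The results also hold for parabolic character sheaves and for a reductive group itself, where we classify the wild sheaves with nilpotent singular support as well.

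**1.1.** We work over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$ and fix a prime $l\neq p$. Complexes are bounded constructible complexes of $\bar{\mathbf Q}_l$-sheaves, and Tate twists are omitted. A *constituent* of $K$ is a simple subquotient of some ${}^pH^i(K)$.

We keep two notations of [HL]. For a smooth map $\alpha$, pullback of sets of covectors is written $\alpha^\bigstar$. For a smooth locally closed subvariety $i:Y\to X$, the set $i_\bigstar\Theta$ consists of the covectors of $X$, at points of $Y$, whose restrictions lie in $\Theta$.

Let $SS(K)$ be the singular support of a complex $K$ on a smooth variety $X$, in the sense of [Be], [Ba]. By definition, if $h:Y\to X$ kills no nonzero covector of $SS(K)$ and $df$ avoids $h^*SS(K)$, then the function $f$ on the smooth variety $Y$ is locally acyclic for $h^*K$. We use the following properties from these papers.

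(a) *$SS(K)$ is closed, conic and of pure dimension $\dim X$, and its image in $X$ is $\operatorname{supp}K$. It is the union of the singular supports of the constituents of $K$. It lies in the zero section exactly when $K$ is lisse, and tensoring with a nonzero local system does not change it.*

(b) *$SS(\alpha^*K)=\alpha^\bigstar SS(K)$ for $\alpha$ smooth, and $SS(i_*K)=i_\bigstar SS(K)$ for a closed imbedding $i$. If $K$ lives on $Y\times X$ with $Y$ smooth and projective, then $SS(pr_{X*}K)$ lies in the image of $SS(K)$ in $T^*X$.*

(c) *$SS(K)$ is the closure of the set of covectors $df(x)$ for which the stalk of vanishing cycles $\Phi_f(K)_x$ is nonzero.*

A *Kummer* local system is a tame local system of rank one on a torus, or its pullback under a homomorphism to a torus. As in [MV], it may have infinite order; see 1.21 for finite order. Let a connected group $H$ act on $X$ by $a:H\times X\to X$, with moment map $\mu_H$. We call $K$ *twisted equivariant* if $a^*K\cong\mathcal L\boxtimes K$ with $\mathcal L$ Kummer. This property passes to constituents. Comparing the singular supports of the two sides, as in [HL, 1.1(e)], gives:

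(d) *If $K$ is twisted equivariant, then $\mu_H(SS(K))=0$.*

We also need Saito's form [Sa, Proposition 2.16] of the Deligne–Laumon theorem.

(e) *Let $S$ be a smooth curve or the spectrum of a discrete valuation ring, with $l$ invertible on $S$. Let $f:X\to\mathbf A^1_S$ be of finite type, and let $\mathcal Z\subset X$ be closed and quasi-finite over $S$. Let $K$ be a constructible complex with coefficients in a finite field of characteristic $l$. Assume that $K$ is locally acyclic over $S$, and locally acyclic for $f$ outside $\mathcal Z$. For a geometric point $z$ of $\mathcal Z$ over $s$, let $\varphi(z)$ be the total dimension (rank plus Swan conductor, summed with signs) of $\Phi_{f_s}(K_s)_z$. Then $\varphi(z)=\sum\varphi(z')$, summed over the points $z'$ of the geometric generic fibre of $\mathcal Z$ that specialize to $z$.*

We apply (e) to reductions of lattices. Reduction preserves total dimensions. For a torsion-free perverse lattice it also preserves the singular support [Ba, 1.5].

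**1.2.** Let $G$ be connected reductive, with Lie algebra $\mathfrak g$, Borel subgroup $B=TU$, Weyl group $W$ and flag variety $\mathcal B$. An element of $\mathfrak g^*$ is *nilpotent* if it kills the Lie algebra of some Borel subgroup. Let $\mathcal N$ be the set of these elements.

(a) *Let $P$ be parabolic, and let $\xi\in\mathfrak g^*$ kill $\mathfrak u_P$. Then $\xi$ is nilpotent if and only if the induced element of $\operatorname{Lie}(P/U_P)^*$ is nilpotent.*

Indeed, if $\xi$ kills $\mathfrak b$, it kills the Lie algebra of the Borel subgroup $(B\cap P)U_P$. The converse is clear.

(b) *$G$ has finitely many orbits on $\mathcal N$.*

See [X] for the last cases of this theorem.

Fix a $W$-invariant positive definite integral form on the cocharacters of $T$. It gives a norm on the cocharacters of $G$ and of its Levi quotients. A cocharacter $\lambda$ defines a parabolic subgroup $P_\lambda$ with Levi subgroup $G^\lambda$, and a grading of $\mathfrak g^*$. The theory of optimal cocharacters [Ke], [Hs] gives the following.

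(c) *For $0\ne\xi\in\mathcal N$ there are $\lambda$, an integer $m>0$, and an open neighbourhood $V^0$ of $\xi$ in $V=\mathfrak g^*_{\ge m}$ with this property: any norm-preserving automorphism of $G$ that carries some point of $V^0$ into $V^0$ preserves $P_\lambda$ and $V$.*

In particular $Z_G(\xi)\subset P_\lambda$, and $\xi$ kills $\operatorname{Lie}P_\lambda$. By (b), $V^0$ meets only finitely many $P_\lambda$-orbits.

**1.3.** Let $P,P'$ be parabolic subgroups with Levi quotients $M,M'$, and let $\theta:M\to M'$ be a norm-preserving isomorphism. Put
$$R(P',P,\theta)=\{(g',g)\in P'\times P;\ \bar g'=\theta(\bar g)\}.$$
We call $(G\times G)/R(P',P,\theta)$ a *parabolic space*. Any subtorus $Z$ of the centre of $M$ acts freely on it and commutes with $G\times G$. A smooth irreducible $G\times G$-variety is *of parabolic type* if it has finitely many orbits, each isomorphic to the quotient of a parabolic space by such a torus. It then has finitely many $B\times B$-orbits.

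For a suitable norm, all the varieties of [HL] are of parabolic type. These are a component $D$ of a group with identity component $G$, Lusztig's varieties $Z_{J,y,\delta}$, and, for $G$ adjoint, the compactification $\bar G$ (see [BK, 6.1]).

If $P=G$, then $\theta$ is an inner automorphism times a pinned automorphism $\sigma$. The latter is an isometry of the cocharacter lattice, so it has finite order. The parabolic space is then the component $D=G\sigma$ of $G\rtimes\langle\sigma\rangle$.

A subscript $\Delta$ denotes the diagonal in $G\times G$. Let $X^\lambda$ be the fixed locus of $\lambda_\Delta$, and put $L=G^\lambda$.

(a) *If $X$ is of parabolic type for $G$, then each component of $X^\lambda$ is of parabolic type for $L$.*

Let $x\in X^\lambda$ have stabilizer $R(P',P,\theta)Z$. Comparing tangent spaces shows that the $L\times L$-orbit of $x$ is open in the fixed locus of its $G\times G$-orbit. The cocharacter $\lambda$ lies in $P\cap P'$, and $\theta(\bar\lambda)$ differs from $\bar\lambda$ by a central cocharacter. So $\theta$ maps $M^\lambda$ onto $M'^\lambda$, and the stabilizer of $x$ in $L\times L$ is $R(P'\cap L,P\cap L,\theta)Z$. This proves (a).

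**1.4.** Let $X$ be of parabolic type. Following [HL], put
$$\Lambda(X)=\mu_{G\times G}^{-1}\{(\xi,-\xi);\ \xi\in\mathcal N\}\subset T^*X.$$

Let $C$ be a $B_\Delta$-equivariant complex on $X$. The complex $(g,x)\mapsto C_{(g,g)^{-1}x}$ on $G\times X$ descends to $\mathcal B\times X$. Let $\Gamma(C)$ be its direct image on $X$. We call $C$ *monodromic* if its constituents are twisted equivariant for $B\times B$. A *character sheaf* on $X$ is a constituent of $\Gamma(C)$ for some monodromic $C$, which may be taken simple. This is the description used in [HL]. For its equivalence with Lusztig's definition [L2] on $\bar G$, see [H].

Let $K$ be a simple $G_\Delta$-equivariant perverse sheaf on $X$. We call $K$ *tame* if the following holds for all $x$ in some dense open subset of $\operatorname{supp}K$: for every $\lambda$ with $x\in X^\lambda$, the pullback of $K$ under $t\mapsto(\lambda(t),1)x$ is tamely ramified at $0$ and $\infty$. The open subset can be taken $G_\Delta$-stable. For $p=0$ every $K$ is tame.

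Now let $G$ act on $X$ through $G\times1$. Consider a smooth $G$-variety $V$, the complement $j:V'\to V$ of a $G$-stable (possibly empty) divisor, and a smooth $G$-map $\phi:V'\to X$. We say that $K$ is *nilpotent at infinity* if, for all such data,
$$SS(j_!\phi^*K)\subset\mu_G^{-1}(\mathcal N).$$
A basic example is $X=V'=G$, $V=\bar G$.

**Theorem 1.5.** *Let $X$ be of parabolic type, with $p$ arbitrary. Then $\Lambda(X)$ is the union of the singular supports of the character sheaves on $X$. More precisely,*
$$\Lambda(X)=\bigcup_O SS\big(\Gamma(j_{O!}\bar{\mathbf Q}_l)\big),$$
*where $j_O:O\to X$ runs over the $B\times B$-orbits. In particular $\Lambda(X)$ has pure dimension $\dim X$. It is Lagrangian if $p=0$, or if $G$ is adjoint and $p$ is good.*

**Theorem 1.6.** *Let $X$ be of parabolic type, with $p$ arbitrary. For a simple $G_\Delta$-equivariant perverse sheaf $K$ on $X$, the following are equivalent:*

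(i) *$K$ is a character sheaf;*

(ii) *$SS(K)\subset\Lambda(X)$ and $K$ is tame;*

(iii) *$K$ is nilpotent at infinity.*

*In particular, for $p=0$, $K$ is a character sheaf if and only if $SS(K)\subset\Lambda(X)$.*

**1.7.** For $X=G$ and $p=0$, the last assertion is the theorem of Mirković–Vilonen [MV] and Ginzburg [Gi], conjectured by Laumon and Lusztig. For $p=0$ and $X=D$, $Z_{J,y,\delta}$ or $\bar G$, He and Lusztig [HL] proved that $\Lambda(X)$ is Lagrangian and contains the singular supports of character sheaves. For $p>0$, Psaromiligkos [Ps] proved this inclusion for $X=G$. Zhou [Zh], following Mirković [Mi], characterized character sheaves on Lie algebras for large $p$.

As far as we know, the converse implications and the equality in 1.5 are new for $p>0$ even when $X=G$. We have not found them for $\bar G$ when $p=0$ either.

(a) *For $p>0$, tameness cannot be removed from 1.6(ii), even for $X=\bar G$.*

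Take $G=PGL_2$, so that $\bar G=\mathbf P^3$. Let $K$ be the intermediate extension of the Artin–Schreier sheaf $\mathcal L_\psi(\operatorname{tr}^2/\det)$ on $G$. Over $G$ its singular support is the zero section. A boundary point is fixed by a product of two Borel subgroups, so every covector there has nilpotent moments. By 1.1(d), $SS(K)\subset\Lambda(\bar G)$. On a maximal torus $K$ restricts to a shift of $\mathcal L_\psi(t+2+t^{-1})$, so $K$ is not tame. By 1.6 it is not a character sheaf.

**1.8.** We prove (i)$\Rightarrow$(iii), by a variant of [HL, 1.2]. The functor $j_!\phi^*$ is exact up to shift, because $j$ is an affine open imbedding. By 1.1(a) it is therefore enough to treat $\Gamma(C)$ with $C$ simple and monodromic.

By base change, $j_!\phi^*\Gamma(C)$ is the direct image of a complex on $\mathcal B\times V$. The pullback of this complex to $G\times V$ is the extension by zero of $(g,v)\mapsto C_{(g,g)^{-1}\phi(v)}$. It is twisted equivariant for the $B$-action $b(g,v)=(g,gbg^{-1}v)$. By 1.1(d), the $V$-component of any covector in its singular support at $(g,v)$ has moment in $\operatorname{Ad}(g)\mathfrak b^\perp$. Now 1.1(b) gives (iii).

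Taking $V=V'=X$, and applying 1.1(d) to $G_\Delta$, we obtain:

(a) *If $K$ is nilpotent at infinity, in particular if $K$ is a character sheaf, then $SS(K)\subset\Lambda(X)$.*

**1.9.** We show that the rest of 1.5, and (ii)$\Rightarrow$(i), need only be proved for $X=D$. The method is Lusztig's partition into pieces [L2], taken one step at a time; compare [HL, 1.8, 1.9].

Let $X$ be a parabolic space with $P\ne G$. Let $X_P$ be the fibre over $P$ of the map $X\to G/P$ given by the second factor. Then $X=G_\Delta\times^{P_\Delta}X_P$, and $1\times U_P$ acts trivially on $X_P$. The $P\times P$-orbits $Y_P$ on $X_P$ are the inverse images of the $P$-orbits on $G/P'$. So the smooth locally closed subvarieties $Y=G_\Delta\times^{P_\Delta}Y_P$ form a finite partition of $X$.

Fix one of them, $i:Y\to X$, and move the base point into $Y_P$. Then $Y_P=(P\times P)/R'$, where $R'=R(P',P,\theta)\cap(P\times P)$. Let $Q'\subset M$ and $\theta(Q)\subset M'$ be the images of $P\cap P'$. They are parabolic subgroups, and both have the same Levi quotient as $P\cap P'$. So $\theta$ induces a norm-preserving isomorphism $\theta_1$ between the Levi quotients of $Q$ and $Q'$.

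Decomposing $P\cap P'$ into a maximal torus and root subgroups shows that $R'$ maps smoothly onto $R(Q',Q,\theta_1)\subset M\times M$. We obtain a parabolic space $X_1$ for $M$ and a smooth $P\times P$-map $q:Y_P\to X_1$. Its fibres are separable orbits of $U_P\times U_P$, hence of $(U_P)_\Delta$. Pulling back by $q$ and inducing to $Y$ gives a functor $K_1\mapsto K_1^Y$. Up to shift, it is an equivalence from $M_\Delta$-equivariant perverse sheaves on $X_1$ to $G_\Delta$-equivariant perverse sheaves on $Y$.

Let $\Theta\subset\mu_{M_\Delta}^{-1}(0)$ be $M_\Delta$-stable. Consider the covectors of $X$ at points $x\in Y_P$ that kill $\mathfrak g_\Delta x$ and whose restrictions to $Y_P$ lie in $q^\bigstar\Theta$. Let $\Theta^X$ be the set of their $G_\Delta$-translates. The operation $\Theta\mapsto\Theta^X$ preserves and reflects inclusions. It also preserves the vanishing of the canonical $1$-form.

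(a) *$SS(i_!K_1^Y)|_Y=SS(K_1)^X$ and $\Lambda(X)|_Y=\Lambda(X_1)^X$.*

The first equality follows from 1.1(b). For the second, let a covector at $x\in Y_P$ have moment $(\xi,-\xi)$. Then $\xi$ kills $\mathfrak u_P$, since $1\times U_P$ fixes $x$. So the restriction of the covector to $Y_P$ comes from a covector of $X_1$ with moment $(\bar\xi,-\bar\xi)$. Now apply 1.2(a).

Take $B\subset P$. Transitivity of induction gives:

(b) *If $C_1$ is monodromic on $X_1$, then the extension by zero $C$ of $q^*C_1$ is monodromic on $X$, and $\Gamma(C)=i_!(\Gamma(C_1)^Y)$ up to shift.*

Also $q^{-1}$ takes Borel orbits to Borel orbits. So the equality in 1.5 and the Lagrangian property pass from the spaces $X_1$ to $X$.

Next let $K$ satisfy (ii) on $X$, and choose $Y$ containing the generic point of $\operatorname{supp}K$. Then $K|_Y$ corresponds to a simple $K_1$, and $SS(K_1)\subset\Lambda(X_1)$ by (a). Let a cocharacter of $M$ fix $x_1\in X_1$, and let $x\in q^{-1}(x_1)$. Since $q^{-1}(x_1)$ is a $(U_P)_\Delta$-orbit, some lift of the cocharacter to $P$ fixes $x$. Hence $K_1$ is tame. If $K_1$ is a constituent of $\Gamma(C_1)$, then $K$ is a constituent of $\Gamma(C)$, as we see by restricting to an open set in which $Y$ is closed. Induction on $\dim G$ now reduces all parabolic spaces to the case of $D$.

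Finally let $X$ be of parabolic type. Let $i:X_0\to X$ be an orbit, and let $a:X'\to X_0=X'/Z$ be the quotient map from a parabolic space. We have
$$\Lambda(X)|_{X_0}=i_\bigstar\Lambda(X_0),\qquad \Lambda(X')=a^\bigstar\Lambda(X_0),$$
the latter because nilpotent elements of $\operatorname{Lie}(M)^*$ kill $\operatorname{Lie}Z$. The finitely many $B\times B$-orbits on $X'$ are $Z$-stable. So 1.5 passes from the spaces $X'$ to $X$.

If $K$ satisfies (ii) and $X_0$ contains the generic point of its support, then $a^*(K|_{X_0})$, suitably shifted, satisfies (ii). Suppose it is a constituent of $\Gamma(C)$ with $C$ simple and monodromic. Then $C$ is the intermediate extension of a local system on a $B\times B$-orbit $O$. This local system comes from a Kummer local system on the torus torsor $(U\times U)\backslash O$, on which $Z$ acts by translations. So $C$, $\Gamma(C)$ and $a^*(K|_{X_0})$ are twisted equivariant for $Z$, with the same $\mathcal L$. Restricting the last of these to a $Z$-orbit shows that $\mathcal L$ is trivial. Hence $C$ descends to $X_0$, and extending it by zero shows that $K$ is a character sheaf.

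**1.10.** Let $D=G\sigma$ and $n=\dim D$. We have
$$\Lambda(D)=\{(g,\xi)\in D\times\mathcal N;\ \operatorname{Ad}(g)\xi=\xi\}.$$
The nonempty fibres over $\mathcal N$ are cosets of stabilizers, so $\dim\Lambda(D)\le n$ by 1.2(b).

Let $\pi:\tilde D=G\times^BB\sigma\to D$ be the conjugation map. Then $\mathcal S=\pi_*\bar{\mathbf Q}_l$ is the complex $\Gamma(j_{O!}\bar{\mathbf Q}_l)$ for $O=B\sigma$.

**Proposition 1.11.** *In every characteristic, $SS(\mathcal S)=\Lambda(D)$.*

One inclusion is 1.8(a). Call $g$ an *isolated point* of a function $f$ if $g$ is isolated in $\{x;\ df(x)\in\Lambda(D)\}$.

(a) *For $(g,\xi)\in\Lambda(D)$ there is a function $f$ on $D$ with $df(g)=\xi$ and with $g$ as an isolated point.*

Imbed $D$ in an affine space with $g$ at the origin, and choose $f_0$ with $df_0(g)=\xi$. Let $E$ be the span of the monomials of degrees $2$ and $3$. For $x\ne g$, the map $E\to T_x^*D$, $h\mapsto dh(x)$, is onto. Hence the set of $(h,x)$ with $x\neq g$ and $d(f_0+h)(x)\in\Lambda(D)$ has dimension at most $\dim E$. A general $f_0+h$ therefore satisfies (a).

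(b) *Let $p=0$. If $g$ is an isolated point of $f$, then $\Phi_f(\mathcal S)_g$ is nonzero and concentrated in degree $n-1$.*

We may assume $\mathbf k=\mathbf C$ and use the analytic topology. By the index theorem for vanishing cycles [KS, 9.5], it suffices to show that $\mathcal S[n]$ is perverse with analytic singular support $\Lambda(D)$. The inclusion in $\Lambda(D)$ holds as in 1.8.

Write an element of $D$ as $g=s\exp v_0$, with $s$ semisimple and $v_0$ nilpotent in the Lie algebra $\mathfrak h$ of $H=Z_G(s)^0$. The map
$$G\times\mathfrak h\to D,\qquad (x,v)\mapsto xs\exp(v)x^{-1},$$
is a submersion at $(1,v_0)$. The fixed locus $\mathcal B^s$ is a nonempty finite disjoint union of flag varieties of $H$. For $v$ near $v_0$, the fixed points of $s\exp v$ on $\mathcal B$ are the points of $\mathcal B^s$ fixed by $v$. So near $(1,v_0)$ the pullback of $\mathcal S$ is a sum of copies of the pullback of the Grothendieck–Springer sheaf of $\mathfrak h$.

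The latter is a shifted perverse sheaf. Its Fourier transform is the Springer sheaf, which has the intersection complex of every nilpotent orbit as a summand [HK]. By [KS, 5.5.5], its singular support contains all $(v,\xi)$ with $\xi\in\mathfrak h^*$ nilpotent and $v\cdot\xi=0$. If $(g,\xi)\in\Lambda(D)$, then $\xi\in\mathfrak h^*$, $v_0\cdot\xi=0$, and $\xi$ pulls back to $(0,\xi)$. This proves (b).

By (a), (b) and 1.1(c), the proposition holds for $p=0$. Now let $p>0$. Let $\mathfrak o$ be the ring of Witt vectors of $\mathbf k$, with fraction field $F$, and lift the pinned group $G$ and $\sigma$ to $\mathfrak o$. The definition of $\Lambda(D)$ gives a closed subset $\Lambda_{\mathfrak o}$ of $D_{\mathfrak o}\times\mathfrak g^*_{\mathfrak o}$.

(c) *Every $(g,\xi)\in\Lambda(D)$ lies in the closure of the generic fibre $\Lambda_F$.*

This is clear for $\xi=0$. Otherwise take $P=P_\lambda$ and $V$ as in 1.2(c), and conjugate so that $\lambda$ is dominant. Since $g$ preserves $P$ and $V$, so does $\sigma$, and $g\in P\sigma$. Both $P$ and $V$ lift to $\mathfrak o$.

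The scheme $\{(x,\eta)\in P\sigma\times V;\ \operatorname{Ad}(x)\eta=\eta\}$ over $\mathfrak o$ lies in $\Lambda_{\mathfrak o}$. It is cut out by $\dim V$ equations, so its dimension at $(g,\xi)$ is at least $\dim P+1$. Its special fibre has dimension at most $\dim P$ there, since $V^0$ meets only finitely many $P$-orbits. This proves (c).

Choose $f$ as in (a), lift it to $D_{\mathfrak o}$, and put $\mathcal Z=\{x;\ df(x)\in\Lambda_{\mathfrak o}\}$. Near $g$, the set $\mathcal Z$ is quasi-finite over $\mathfrak o$. By (c) and the case $p=0$, the closure of $\Lambda_F$ has dimension $n+1$ at $(g,\xi)$. The graph of $df$ is given by $n$ equations. Hence at least one point of $\mathcal Z_{\bar F}$ specializes to $g$.

The complex $\pi_*\mathbf F_l$ is locally acyclic over $\mathfrak o$, because $\tilde D_{\mathfrak o}$ is smooth and $\pi$ is proper. If $f\pi$ is critical at a point above $x$, then $df(x)$ kills both the conjugation directions and a Borel subalgebra, so $x\in\mathcal Z$. Thus $f$ is locally acyclic for $\pi_*\mathbf F_l$ outside $\mathcal Z$.

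By 1.1(e), the total dimension of $\Phi_f(\mathcal S)_g$ is a nonempty sum of integers. By (b) they are nonzero and have the same sign. Hence $\Phi_f(\mathcal S)_g\ne0$, and $(g,\xi)\in SS(\mathcal S)$. This proves the proposition.

**1.12.** For 1.5 it remains to prove the Lagrangian property. Suppose that the stabilizers of nilpotent elements are smooth group schemes. Over each nilpotent orbit, the tangent space to $\Lambda(D)$ at $(g,\xi)$ is then spanned by the conjugation directions and $\operatorname{Lie}Z_G(\xi)$. The covector $\xi$ kills both, by 1.2(c). So the canonical $1$-form vanishes, and $\Lambda(D)$ is Lagrangian.

The smoothness hypothesis is automatic for $p=0$. If $G$ is adjoint and $p$ is good, it holds for all the Levi quotients occurring in 1.9. Indeed the centre of such a group is a torus, and its adjoint quotient is a product of groups $PGL_m$ and of simple groups for which $p$ is very good. For the former, use centralizers in $GL_m$. For the latter, see [SpSt, I.5]. Theorem 1.5 is proved.

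Combining 1.5 with the purity of dimension in 1.1(a), we obtain:

(a) *If $SS(K)\subset\Lambda(X)$, then $SS(K)$ is a union of irreducible components of $\Lambda(X)$. Hence it is stable under $Z\times1$ for every central torus $Z\subset G$.*

**1.13.** Let $\mathbf G_m$ act through $\lambda$ on a smooth variety $V$, with fixed locus $V^\lambda$ and attracting locus $V^+$. For an equivariant complex $K$, let $K^\lambda$ be its hyperbolic localization [Br]. This is the direct image with compact supports of $K|_{V^+}$ under $V^+\to V^\lambda$. We identify $T^*V^\lambda$ with the fixed locus in $T^*V$.

(a) $SS(K^\lambda)\subset SS(K)\cap T^*V^\lambda$.

By Sumihiro's theorem we may assume that $V$ is affine. Let $f$ be a function near $x\in V^\lambda$ with $df(x)\notin SS(K)$. After shrinking $V$, extend $f$ to an invariant function $\tilde f$. Then $d\tilde f(x)=df(x)$. So the support of $\Phi_{\tilde f}(K)$, which is closed and $\mathbf G_m$-stable, misses $x$. It therefore misses every point attracted to $x$. Hyperbolic localization commutes with nearby cycles [Ri], so $\Phi_f(K^\lambda)_x=(\Phi_{\tilde f}K)^\lambda_x=0$. Now 1.1(c) gives (a).

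(b) *Let $S^0$ be a smooth stable open subset of $\operatorname{supp}K$ on which $K$ is a shifted local system. Then $K^\lambda$ and $K$ agree up to shift on each component of $(S^0)^\lambda$.*

Indeed, the points of $\operatorname{supp}K$ attracted to $(S^0)^\lambda$ lie in $S^0$ and form an affine space bundle. An equivariant local system on this bundle comes from the base.

**1.14.** Let $\mathbf G_m$ act by $a$ on a smooth irreducible variety $Y$, and let $\mathcal E$ be an irreducible local system on $Y$. Let $\mathcal E_y$ be its pullback under $t\mapsto ty$.

(a) *If $\mathcal E_y$ is tame at $0$ and $\infty$ for all $y$ in a dense open set, then $\mathcal E$ is twisted equivariant.*

By the Grothendieck–Ogg–Shafarevich formula, tameness of $\mathcal E_y$ means that its Euler characteristic is zero. By constructibility, $a^*\mathcal E$ is therefore tame on the geometric generic fibre $\mathbf G_{m,\bar\eta}$ over $Y$. The image of $\pi_1(\mathbf G_{m,\bar\eta})$ in the monodromy group of $a^*\mathcal E$ is central, because $\mathbf k$ contains all roots of unity. By Schur's lemma it acts by a character, which defines a Kummer local system $\mathcal L$. Then $a^*\mathcal E\otimes\mathcal L^{-1}$ is trivial on $\mathbf G_{m,\bar\eta}$, so it is the pullback of its restriction to $1\times Y$. This proves (a).

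For $n\in\mathbf Z$, let $\mathcal E_{[n]}$ be the extension by zero to $\mathbf A^1\times Y$ of the pullback of $\mathcal E$ under $(t,y)\mapsto t^ny$.

(b) *If, for all $n$, every covector in $SS(\mathcal E_{[n]})$ has zero $Y$-component, then $\mathcal E$ is twisted equivariant.*

By (a) we may assume $p>0$, and it suffices to show that $\mathcal F=\mathcal E_y$ is tame at $0$. Inverting the action then gives tameness at $\infty$.

Take $n=p^m$ with $m\geq1$. On $\{(c,t);\ 1+ct\ne0\}$ consider the map $h(c,t)=(t,(1+ct)y)$. By hypothesis the function $c$ is locally acyclic for $h^*\mathcal E_{[n]}$. Apply 1.1(e) over the $c$-line, with $f=t$. It shows that the Swan conductor at $t=0$ of the pullback of $\mathcal F$ under $t\mapsto t^n(1+ct)$ is independent of $c$. For $c=0$ the map is radicial, and the conductor is $\operatorname{Sw}\mathcal F$.

For $c=1$ we get a separable map $\gamma$ of local degree $n$, with $d\gamma=t^ndt$. Locally at $0$, $\gamma_*\bar{\mathbf Q}_l$ therefore has rank $n$ and Swan conductor $n-(n-1)=1$. The induction formula for conductors gives
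$$\operatorname{Sw}(\gamma^*\mathcal F)=\operatorname{Sw}(\mathcal F\otimes\gamma_*\bar{\mathbf Q}_l)-\operatorname{rk}\mathcal F .$$
Suppose that $\mathcal F$ has a slope $s>0$. At most $1/s$ of the $n$ slopes of $\gamma_*\bar{\mathbf Q}_l$ are $\ge s$. Hence the right side is at least $sn-1-\operatorname{rk}\mathcal F$. For large $m$ this exceeds $\operatorname{Sw}\mathcal F$, a contradiction. This proves (b).

**1.15.** We prove (iii)$\Rightarrow$(ii). By 1.8(a) only tameness is in question. Fix $\lambda$ and put $L=G^\lambda$. Let $\mathbf G_m$ act on $X^\lambda$ through $(\lambda,1)$, and define $N_{[n]}$ for complexes $N$ on $X^\lambda$ as in 1.14.

Apply (iii) to $V=G\times\mathbf A^1\times X$, the divisor $t=0$, and $\phi(g,t,x)=(g\lambda(t)^n,1)x$. The complex $j_!\phi^*K$ is equivariant for $\lambda$, acting by conjugation on $G$ and by $\lambda_\Delta$ on $X$. The group $P_\lambda\times P_\lambda$ acts on $X^+$ compatibly with the action of $L\times L$ on $X^\lambda$. So the hyperbolic localization of $j_!\phi^*K$ is, up to shift, the pullback of $(K^\lambda)_{[n]}$ under
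$$L\times\mathbf A^1\times X^\lambda\to\mathbf A^1\times X^\lambda,\qquad(g,t,x)\mapsto(t,(g,1)x).$$
By 1.13(a) and 1.2(a), the $L$-components of the covectors in its singular support are nilpotent.

The functor $N\mapsto N_{[n]}$ is exact up to shift and preserves $L_\Delta$-equivariance. Hence, for each constituent $N$ of $K^\lambda$,
$$SS(N_{[n]})\subset T^*\mathbf A^1\times\Lambda(X^\lambda).\tag{a}$$
In particular $SS(N)\subset\Lambda(X^\lambda)$. By 1.3(a) and 1.12(a), $SS(N)$ is $\mathbf G_m$-stable. So $N$ is the intermediate extension of an irreducible local system $\mathcal E$ on a smooth stable open subset $Y$ of its support.

Let $\Theta\subset T^*Y$ consist of the covectors all of whose extensions to $X^\lambda$ lie in $\Lambda(X^\lambda)$. It is closed, conic and stable, and $\dim\Theta\le\dim Y$ by 1.5. After shrinking $Y$, we may assume that $\Theta$ is the zero section. By (a) and 1.1(b), the hypothesis of 1.14(b) then holds. So every constituent of $K^\lambda$ is twisted equivariant.

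Let $S^0$ be the largest smooth open subset of $\operatorname{supp}K$ on which $K$ is lisse, and let $x\in(S^0)^\lambda$. The generic point of the curve $(\lambda(t),1)x$ lies either outside $\operatorname{supp}K$ or in $(S^0)^\lambda$. In the second case $K$ agrees there with a shift of $K^\lambda$, by 1.13(b). In both cases $K$ is tame along the curve. This proves (ii).

**1.16.** It remains to prove (ii)$\Rightarrow$(i) for $X=D$. As in [Mi], we restrict to a Levi subgroup and reach a cuspidal sheaf. Let $Z_D$ be the identity component of the group of central elements of $G$ that commute with $D$.

Let $\lambda$ be a cocharacter with $D^\lambda\ne\emptyset$, and put $L=G^\lambda$, $P=P_\lambda$. Then $D^\lambda$ is a component of a reductive group with identity component $L$. We have $D^+=D^\lambda U_P$, and $K^\lambda$ is the parabolic restriction of $K$. We call $K$ *cuspidal* if $K^\lambda=0$ for all noncentral $\lambda$.

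An $L$-equivariant complex $A$ on $D^\lambda$ gives a complex $\tilde A$ on $G\times^PD^+$. Let $\operatorname{Ind}_\lambda A$ be its direct image on $D$. By 1.13(a), 1.1(b) and 1.2(a):

(a) *The functors $K\mapsto K^\lambda$ and $\operatorname{Ind}_\lambda$ preserve the property of having singular support in $\Lambda$.*

Call $x\in D^\lambda$ *$\lambda$-regular* if $\operatorname{Ad}(x)-1$ is invertible on $\mathfrak g/\mathfrak l$. For any $x\in D^\lambda$, the element $\lambda(t)x$ is $\lambda$-regular for almost all $t$. Let $D^\lambda_r$ be the open set of $\lambda$-regular elements.

Conjugation gives an isomorphism $U_P\times D^\lambda_r\to D^\lambda_rU_P$, as we see by filtering $U_P$ by weights. Hence $G\times^LD^\lambda_r$ is open in $G\times^PD^+$. Its map $e$ to $D$ is étale, and $K^\lambda=K[-2\dim U_P]$ on $D^\lambda_r$.

Suppose $SS(K)\subset\Lambda(D)$. By (a) and 1.12(a), the support of each constituent of $K^\lambda$ is stable under translation by $\lambda$. Therefore:

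(b) *If $SS(K)\subset\Lambda(D)$, then the support of every constituent of $K^\lambda$ meets $D^\lambda_r$.*

**Proposition 1.17.** *Let $K$ be a simple equivariant perverse sheaf on $D$ with $SS(K)\subset\Lambda(D)$. Then $K$ is a constituent of $\operatorname{Ind}_\lambda A$ for some $\lambda$ and some cuspidal $A$. Here $A$ is the intermediate extension of an irreducible $L$-equivariant local system $\mathcal E$ on a single orbit $\Sigma$ of $Z\times L$ in $D^\lambda$, where $Z=Z_{D^\lambda}$. If $K$ is tame, then $A$ is twisted equivariant for $Z$.*

Put $S=\operatorname{supp}K$. Among the $\lambda$ with $S\cap D_r^\lambda\neq\emptyset$ (for example $\lambda=0$), choose one with $\dim L$ minimal. Let $A$ be a constituent of $K^\lambda$. The étale pullback $e^*K$ is semisimple. So by 1.16(b), the restriction of $A$ to $D^\lambda_r$ is a nonzero summand of a shift of $K|_{D^\lambda_r}$.

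The support $\tilde S$ of $\tilde A$ is thus the closure of an irreducible component of $e^{-1}(S)$, and it maps onto $S$. Over a dense open subset of $S$, the map $\tilde S\to S$ is finite étale and $\tilde A$ is, up to shift, a summand of $e^*K$. By adjunction, $K$ is a constituent of $\operatorname{Ind}_\lambda A$.

Suppose $\operatorname{supp}A$ contained an element $x$ that is $\nu$-regular relative to $L$, for a noncentral cocharacter $\nu$ of $L$. Translating $x$ by $\lambda(t)$, we may assume that it is also $\lambda$-regular. Then $x\in S$, and $x$ is $(m\lambda+\nu)$-regular for large $m$. This contradicts the minimality of $L$.

So there is no such $x$. By 1.16(b), applied to $A$, it follows that $A$ is cuspidal. It also follows that $\operatorname{supp}A$ consists of isolated elements in the sense of [L3, 2.2]. Indeed, a non-isolated element $x$ commutes with a noncentral cocharacter $\nu$ that centralizes $Z_L(x_s)^0$, and $x$ is then $\nu$-regular.

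The isolated elements form finitely many $Z\times L$-orbits [L3, 2.7]. By 1.12(a), $SS(A)$ is stable under $Z\times L$. So $\operatorname{supp}A$ has an open orbit $\Sigma$. The locus in $\Sigma$ where $A$ is not lisse is stable and nowhere dense, hence empty.

Finally, let $K$ be tame. The conjugates of $\Sigma\cap D_r^\lambda$ are dense in $S$, and every cocharacter $\nu$ of $Z$ fixes every point of $\Sigma$. So $\mathcal E$ is tame along $t\mapsto\nu(t)x$ for general $x\in\Sigma$. Applying 1.14(a) to a basis of cocharacters of $Z$ completes the proof.

**Proposition 1.18.** *Let $A$ be a cuspidal simple equivariant perverse sheaf on $D$ that is twisted equivariant for $Z_D$. Then $A$ is a direct summand of $\Gamma(C)$ for a monodromic complex $C$.*

For connected groups, cuspidal sheaves are known to be character sheaves by way of their classification; see [L1], [L4]. The proof below is uniform. It combines the averaging argument of [MV, §3] with the cyclic shift method of Geck and Pfeiffer [GP].

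We write $\int$ for direct image with compact supports. Put $C(x)=\int_{u\in U}A(xu)$. This complex is equivariant for $B_\Delta$ and for $U\times U$. The complex $\Gamma(C)$ is the convolution of $A$ with the direct image of $\bar{\mathbf Q}_l$ under $G\times^BU\to G$. That direct image has a shifted skyscraper sheaf at $1$ as a summand. So $A$ is a summand of a shift of $\Gamma(C)$, and it remains to show that $C$ is monodromic.

The elements $w\in W\sigma$ index the cosets $wT$ in $N_D(T)$. Call $w$ *good* if the cohomology sheaves of $C|_{wT}$ are local systems with Kummer composition factors. By the Bruhat decomposition it suffices to show that every $w$ is good.

(a) *If $w$ fixes no nonzero vector in the span of the coroots, then $w$ is good.*

In this case $T\times Z_D$ acts transitively on $wT$, by conjugation and translation, and $C$ is twisted equivariant for this group.

(b) *If $w\in W_J\sigma$ for a proper $\sigma$-stable set $J$ of simple reflections, then $C|_{wT}=0$.*

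Choose a $\sigma$-fixed dominant $\lambda$ whose centralizer $L$ has type $J$. For $n\in wT$ we have $C(n)=\int_{u\in U\cap L}A^\lambda(nu)=0$.

Now let $s$ be the reflection in a simple root $\alpha$, and suppose $sw>w$. Then, as complexes in $n\in wT$,
$$\int_{x\in U_\alpha}C(nx\dot s)\cong C(\dot sn)[-2].\tag{c}$$
To see this, write $U=U'U_\alpha$, where $U'$ is the unipotent radical of the minimal parabolic subgroup attached to $s$. The left side is the integral of $A(nx\dot su'y)$ over $x,y\in U_\alpha$ and $u'\in U'$. Conjugation by $\dot sy$ turns the argument into
$$\dot sn\cdot(n^{-1}yn)\,x\,(\dot su'\dot s^{-1}).$$
Since $sw>w$, we have $n^{-1}yn\in U$. So for fixed $y$ the product after $\dot sn$ runs isomorphically over $U$. This gives (c).

If also $ws>w$, then $nxn^{-1}\in U$, and (c) becomes $C(n\dot s)\cong C(\dot sn)$. Hence:

(d) *If $sw>w$ and $ws>w$, then $sw$ is good if and only if $ws$ is good.*

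If instead $ws<w$, then $nU_{-\alpha}n^{-1}\subset U$. For $c\ne0$ we have $x_\alpha(c)\dot s\in U_{-\alpha}\alpha^\vee(c)U_\alpha$, for a suitable choice of $\dot s$. So (c) gives a distinguished triangle
$$\int_{c\in\mathbf G_m}C(n\alpha^\vee(c))\to C(\dot sn)[-2]\to C(n\dot s)\to .$$
Hence:

(e) *If $sw>w>ws$ and both $w$ and $ws$ are good, then $sw$ is good.*

We now prove by induction on length that every $v\in W\sigma$ is good. By (a) we may assume that $v$ fixes a nonzero vector in the span of the coroots. By [HN, Proposition 1.2], there is then a chain of steps $v\mapsto svs$, none increasing the length, which ends at an element fixing a nonzero dominant vector. That element is good by (b).

A step that changes the element and preserves its length does not affect goodness, by (d). If a step $v'\mapsto sv's$ lowers the length, then $sv'$ and $sv's$ are good by induction, so $v'$ is good by (e). Thus $v$ is good, and the proposition follows.

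**1.19.** Let $K$ satisfy (ii) on $D$, and take $A$ as in 1.17. By 1.18, $A$ is a summand of $\Gamma(C_1)$ for a monodromic $C_1$ on $D^\lambda$. Choose $B\subset P$. Then $\operatorname{Ind}_\lambda A$ is a summand of $\Gamma(C)$, where $C$ is the pullback of $C_1$ to $D^+$, extended by zero. This $C$ is monodromic, so $K$ is a character sheaf. Together with 1.8, 1.9 and 1.15, this proves Theorem 1.6.

We can also describe what happens on $D$ without tameness. Let $\tau:D^\lambda\to D^\lambda_{ab}$ be the quotient by the subgroup of $L$ generated by its commutators with $L$ and with $D^\lambda$. The map $\tau$ is invariant under conjugation. Its target is a torsor under a torus, onto which $Z_{D^\lambda}$ maps isogenously.

**Theorem 1.20.** *A simple equivariant perverse sheaf $K$ on $D$ satisfies $SS(K)\subset\Lambda(D)$ if and only if it is a constituent of some*
$$\operatorname{Ind}_\lambda(A_0\otimes\tau^*\mathcal M),$$
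*where $A_0$ is a cuspidal character sheaf on $D^\lambda$ and $\mathcal M$ is an irreducible local system on $D^\lambda_{ab}$, of any rank and with arbitrary ramification.*

Sufficiency follows from 1.8(a), 1.1(a) and 1.16(a).

Conversely, take $A,\Sigma,\mathcal E,Z$ as in 1.17, and choose $g\in\Sigma$. Define
$$\rho:Z\times L/Z_L(g)^0\to\Sigma,\quad(z,x)\mapsto zxgx^{-1},\qquad\beta:Z\to D^\lambda_{ab},\quad z\mapsto\tau(zg).$$
Both maps are finite, and étale up to a universal homeomorphism. By $L$-equivariance, $\rho^*\mathcal E$ is the pullback of a local system $\mathcal E_Z$ on $Z$. Now $\mathcal E$ is a summand of $\rho_*\rho^*\mathcal E$, and $\mathcal E_Z$ is a summand of $\beta^*\beta_*\mathcal E_Z$. By the projection formula, $\mathcal E$ is a summand of $\rho_*\bar{\mathbf Q}_l\otimes\tau^*\beta_*\mathcal E_Z$.

Hence $\mathcal E$ is a composition factor of $\mathcal E_0\otimes\tau^*\mathcal M$, with $\mathcal M$ irreducible and $\mathcal E_0$ irreducible and $Z\times L$-equivariant. Tensor products of semisimple representations in characteristic $0$ are semisimple. So $\mathcal E$ is a summand of $\mathcal E_0\otimes\tau^*\mathcal M$, and $\mathcal E_0$ is a summand of $\mathcal E\otimes\tau^*\mathcal M^\vee$.

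Let $A_0$ be the intermediate extension of $\mathcal E_0$. It is a summand of $A\otimes\tau^*\mathcal M^\vee$, so it is cuspidal by the projection formula. By 1.18 it is a character sheaf. Since $A$ is a summand of $A_0\otimes\tau^*\mathcal M$, the theorem follows.

**1.21.** Lusztig's definition allows only Kummer local systems of finite order. Theorem 1.5 holds unchanged with that convention, since its formula uses constant sheaves. Theorem 1.6 takes the following form.

(a) *$K$ is a character sheaf in Lusztig's sense if and only if it satisfies 1.6(ii) and the local monodromies in the definition of tameness are quasi-unipotent.*

Lusztig's sheaves are of geometric origin, so their local monodromy along any curve is quasi-unipotent. Conversely, under this hypothesis the local systems $\mathcal L$ used in 1.17 have finite order. The same is then true of all the Kummer local systems produced in 1.18, 1.19 and 1.9.

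Two questions are not settled here. We do not know whether $\Lambda(\bar G)$ is Lagrangian in bad characteristic, although it has pure dimension $\dim\bar G$. We have also classified the wild sheaves with nilpotent singular support only on $D$, and not on $\bar G$.
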